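\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TBL}{T_{B-L}}

\begin{document}

\title{Gauged $B-L$ and the survival of a low scale lepton asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine from the flavoured Boltzmann equations how much of an asymmetry
created at a low $B-L$ breaking transition can outlive all three heavy
neutrinos. For almost every light neutrino mass matrix, however large its
eigenvalues, there are see-saw couplings for which more than $1/40$ of the
largest flavour asymmetry remains as $B-L$. For large generic mass matrices
the best possible fraction tends to $4740/76729\simeq6.2\%$. Survival of the
asymmetry in domain wall leptogenesis thus sets no upper limit on the light
neutrino masses.
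\end{abstract}

\section{Introduction}

Gauging $B-L$ ties two observed facts to a single energy scale. Cancellation
of anomalies calls for three right handed neutrinos $N_i$, whose Majorana
masses $M_i$ account for the lightness of the known neutrinos. The breaking
of the symmetry also permits the creation of an asymmetry, which sphalerons
pass on to the baryons. If this asymmetry comes from the decays of
hierarchical $N_i$ \cite{fy}, the scale must exceed about $10^9$ GeV
\cite{di}. The moving domain walls of Left-Right symmetric models offer a
source that can work at far lower temperatures \cite{cynr}.

An asymmetry made in this way must still outlast the $N_i$. Yajnik
\cite{yajnik}, building on \cite{fglp,sy}, made the case for a scale of
$10^4-10^6$ GeV by requiring the washout to be slow. When $M_1$ lies below the
temperature $\TBL$ of the transition, this restricts the lightest neutrino
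mass to
\be
m_{(1)}<6.5\times10^{-4}\ {\rm eV},
\label{eq:old}
\ee
and a particular Dirac mass texture then gives $M_1>10^4$ GeV. Only $N_1$ and
a single lepton flavour enter that argument. However, all three $M_i$ arise
from the same condensate, and all three may well lie below $\TBL$.

Here we treat this case, with three flavours and an arbitrary texture. We show
that eq.~(\ref{eq:old}) is neither necessary nor sufficient. In its place we
obtain a lower limit on the attainable asymmetry that does not depend on the
light neutrino masses, and we find the exact optimum when these masses are
large. The asymmetry survives by being handed from one flavour to another
between two epochs of washout. We close with examples at the TeV scale.

\section{Washout with gauged $B-L$}

Throughout, $\alpha,\beta,\gamma$ stand for the three flavours in some order.
Let $Y_\alpha$ be the ratio of the density of $B/3-L_\alpha$ to the entropy
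density $s$, and let $S=\sum_\alpha Y_\alpha$. The raw asymmetry $Y^0\neq0$ is
given at the time $t_0$ when $T=\TBL$. Sphalerons freeze out at the time $t_f$
when $T\simeq130$ GeV. With $\|Y\|=\max_\alpha|Y_\alpha|$, we define the
dilution factor
\be
d=|S(t_f)|/\|Y^0\| .
\ee
In the mass basis of the charged leptons and of the $N_i$, the type I see-saw
relation is, up to an overall sign,
\be
m=xx^T,\qquad x_{\alpha i}=(m_D)_{\alpha i}/\sqrt{M_i}.
\ee
We call any solution $x$ a \emph{texture} for the light mass matrix $m$.

Below about $10^5$ GeV all Standard Model (SM) Yukawa interactions are in
equilibrium \cite{bs}. Let $\bar\mu$ be the sum of the chemical potentials
$\mu_{\ell_\alpha}$ of the lepton doublets. Sphalerons impose
$\mu_Q=-\bar\mu/9$, and hypercharge neutrality gives $\mu_H=4\bar\mu/21$.
Hence $6sY_\alpha/T^2=-4\bar\mu/9-3\mu_{\ell_\alpha}+\mu_H$. Inverting this,
\be
\mu_{\ell_\alpha}+\mu_H=-\frac{257}{711}\,\frac{6s}{T^2}\,\xi_\alpha,\qquad
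\xi_\alpha=Y_\alpha+\eps(Y_\beta+Y_\gamma),\qquad \eps=\frac{20}{257}.
\ee
This is the combination that drives the washout, and the standard flavoured
Boltzmann equations \cite{bcst,nnrr,washin} read
\be
\frac{dY_\alpha}{dt}=-\Gamma_\alpha(t)\,\xi_\alpha,\qquad \Gamma_\alpha\ge0 .
\label{eq:boltz}
\ee
Inverse decays into a flavour with partial width $\Gamma$ occur at the rate
$M_i^2TK_1(z_i)\Gamma/\pi^2$ per unit volume, where $z_i=M_i/T$. In a
radiation dominated Universe this gives
\be
\Gamma_\alpha\,dt=\sum_i k_{\alpha i}\,f(z_i)\,dz_i,\qquad
f(z)=\frac{2}{3\pi}z^3K_1(z),\qquad
k_{\alpha i}=\frac{257}{79\pi}\,\frac{|x_{\alpha i}|^2}{m_*}.
\label{eq:rates}
\ee
Here $\int_0^\infty f\,dz=1$, and
$m_*=8\pi(174\,{\rm GeV})^2H/T^2\simeq1.07$ meV, with $H$ the Hubble rate.

These equations assume that the $N_i$ are non-degenerate and carry no chemical
potential. They omit off-shell $\Delta L=2$ scattering and $CP$ violation in
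the decays, both negligible for small Dirac couplings. Exchange of the $B-L$
gauge boson leaves each $Y_\alpha$ unchanged. The limits proved below are
statements about eqs.~(\ref{eq:boltz}) and (\ref{eq:rates}). Their proofs use
only the normalisation of $f\ge0$, and not its shape.

What is known about survival may be summarised as follows. An asymmetry escapes
$N_1$ if it resides in a flavour to which $N_1$ couples weakly
\cite{vives,egnn}. When all the $N_i$ act, the usual estimate sets $\eps=0$
and finds $Y_\alpha$ reduced by $\exp(-\sum_ik_{\alpha i})$, see for instance
\cite{bdm}. Since
\be
\sum_i|x_{\alpha i}|^2\ge|m_{\alpha\alpha}|,
\label{eq:naive}
\ee
this estimate leaves nothing, for any texture, once all diagonal entries of
$m$ are much larger than $m_*$. The study closest to the present question is
that of Blanchet, Chacko and Mohapatra \cite{bcm}, for three $N_i$ near the
weak scale. For inverted and quasi-degenerate light spectra they found that
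the washout must be cut short by sphaleron freeze-out. They quoted the limits
$M_1\lesssim1$ TeV and $M_1\lesssim300$ GeV respectively, valid over nearly
all of their parameter space.

It is also known that the terms in $\eps$ can feed a weakly coupled flavour
from a strongly coupled one. This was pointed out for the washout due to $N_1$
by Shindou and Yamashita \cite{shindou}, and developed as the ``flavour swap''
of $N_2$ leptogenesis by Antusch, Di Bari, Jones and King \cite{adjk}. Di Bari
and Hu \cite{dh} recently asked whether it lets a pre-existing asymmetry leak
through both $N_2$ and $N_1$ in strong thermal $SO(10)$-inspired leptogenesis,
and found that there it does not. The transfer mechanism used below is the one
of these papers. What we add is that the see-saw relation allows it to be
arranged for almost every $m$ with all three $N_i$ active, together with the
optimum over all textures.

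Other escape routes need further ingredients. These include a conserved right
handed electron number above $10^5$ GeV \cite{cko,washin}, a pseudo-Dirac pair
with splitting smaller than its width \cite{bhj}, and a long lived scalar
\cite{fmp}. We use none of them.

Let $d_{\max}$ be the supremum of $d$ over all textures and heavy masses, for
given $m$ and $Y^0$. In defining it we let every $z_i$ run from $0$ to
$\infty$, so that no washout is cut short at either end. Put
\be
\kappa=\frac{\eps}{1+\eps}=\frac{20}{277},\qquad
d_\infty=\kappa(1-2\kappa)=\frac{4740}{76729}\simeq0.0618 .
\ee
Suppose that the principal minors of $m$ of orders one and two are non-zero,
which excludes only a set of measure zero. Let $\alpha$ be a flavour with the
largest $|Y^0_\alpha|$. Our results are
\be
d_{\max}>\frac1{40},
\label{eq:floor}
\ee
and
\be
d_\infty-0.93\exp\left(-\frac{3|m_{\alpha\alpha}|}{\pi m_*}\right)
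\le d_{\max}\le
d_\infty+5\exp\left(-\frac{3\hat m}{2\pi m_*}\right).
\label{eq:sharp}
\ee
The mass $\hat m$, defined in eq.~(\ref{eq:mhat}), is positive for generic $m$
and scales linearly with $m$. Thus $d_{\max}\to d_\infty$ as the light masses
are scaled up, whatever the mixing angles, phases and flavour content of
$Y^0$, provided $\hat m>0$.

\section{Model independent lower limit}

We normalise $\|Y^0\|=1$, and make frequent use of
$\kappa=\eps(1-\kappa)$. Most estimates rest on an elementary comparison
principle. Let $D$ be the largest of finitely many differentiable functions.
If at each instant every function attaining the maximum has derivative at most
$-gD$, then $D(t)\le D(t_a)\exp(-\int_{t_a}^tg\,dt)$ for $t\ge t_a$.

For example, $Y_\alpha=\|Y\|$ implies $\xi_\alpha\ge(1-2\eps)\|Y\|\ge0$. So
$\|Y\|$ never increases, and $|\xi_\alpha|\le1+2\eps$. By variation of
constants, altering the rates by $\Delta\Gamma_\alpha$ then changes $S(t_f)$
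by at most
\be
3(1+2\eps)\int\max_\alpha|\Delta\Gamma_\alpha|\,dt .
\label{eq:duhamel}
\ee

We first identify the exponent that controls the washout. The quantity
$Q=\sum Y_\alpha\xi_\alpha$ obeys $dQ/dt=-2\sum\Gamma_\alpha\xi_\alpha^2$. The
map $Y\mapsto\xi$ is symmetric with eigenvalues $1+2\eps$, $1-\eps$, $1-\eps$.
Hence $\sum\xi_\alpha^2\ge(1-\eps)Q$, $Q\ge(1+2\eps)S^2/3$ and
$Q(t_0)\le3(1+2\eps)$. For every texture it follows that
\be
d\le3\exp\left[-(1-\eps)\int\min_\alpha\Gamma_\alpha\,dt\right]
\le3\exp\left[-(1-\eps)\sum_i\min_\alpha k_{\alpha i}\right].
\label{eq:general}
\ee
The usual estimate has $\min_\alpha\sum_i$ where this has
$\sum_i\min_\alpha$.

The order found in eq.~(\ref{eq:general}) cannot be improved. Let one $N_i$
act alone, with $k_{\beta i},k_{\gamma i}\ge k$, and use $u=\int f\,dz_i$ as
time. In terms of $\zeta_\beta=Y_\beta+\kappa Y_\alpha$ and
$\zeta_\gamma=Y_\gamma+\kappa Y_\alpha$,
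\[
\frac{d\zeta_\beta}{du}=-k_{\beta i}(\zeta_\beta+\eps\zeta_\gamma)
-\kappa k_{\alpha i}\xi_\alpha,\qquad
\frac{dY_\alpha}{du}=-k_{\alpha i}\left[(1-2\eps\kappa)Y_\alpha
+\eps(\zeta_\beta+\zeta_\gamma)\right],
\]
and likewise for $\zeta_\gamma$. The comparison principle bounds both
$|\zeta|$ by $(1+\kappa)e^{-(1-\eps)ku}+O(k_{\alpha i}/k)$. As $k\to\infty$
the net effect of $N_i$ is therefore
\be
Y_\alpha\to e^{-(1-2\eps\kappa)k_{\alpha i}}\,Y_\alpha,
\qquad\mbox{ending with}\qquad Y_\beta=Y_\gamma=-\kappa Y_\alpha .
\label{eq:stage}
\ee
For widely separated $M_i$, eq.~(\ref{eq:duhamel}) lets us apply these maps in
succession. If the weakly coupled flavour changes from one $N_i$ to the next,
the cost is only a factor $-\kappa$. With one such change and no other loss,
$|S|=\kappa(1-2\kappa)=d_\infty$.

We need a version of this for finite couplings and overlapping epochs. Take
$Y^0_\alpha=1$, and let $k_{\beta1}=0$. Choose an intermediate time $t_1$ and
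define
\be
\delta=\int_{t_0}^{t_1}\Gamma_\alpha\,dt,\qquad
A_1=\int_{t_0}^{t_1}\min(\Gamma_\beta,\Gamma_\gamma)\,dt,\qquad
A_2=k_{\alpha1}\int_{t_1}^{t_f}f(z_1)\,dz_1 .
\ee
Let $\delta'$ be the integral from $t_1$ to $t_f$ of the largest of the three
rates that remain when the contribution of $N_1$ is subtracted. We claim that,
for $\delta\le1$,
\be
d\ge d_\infty-0.085\,(1-e^{-\delta})-3.3\,e^{-(1-\eps)A_1}
-0.93\,e^{-(1-\eps)A_2}-3.5\,\delta' .
\label{eq:finite}
\ee

First consider $t\le t_1$. From
$dY_\alpha/dt\ge-\Gamma_\alpha(Y_\alpha+2\eps)$ we get
$Y_\alpha\ge(1+2\eps)e^{-\delta}-2\eps>2\eps$. So $\xi_\alpha>0$, and
$Y_\alpha$ decreases from $1$ to a value $y$ with
\be
1-y\le(1+2\eps)(1-e^{-\delta}).
\label{eq:y}
\ee
Put $\theta_0=\eps\kappa(1-y)/(1-\eps)$. Let $D$ be the larger of the
distances of $Y_\beta$ and $Y_\gamma$ from the interval
$[-\kappa-\theta_0,\,-\kappa y+\theta_0]$. If
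$Y_\beta=-\kappa y+\theta_0+D$, then
\[
\xi_\beta\ge-\kappa y+\theta_0+D+\eps y-\eps(\kappa+\theta_0+D)=(1-\eps)D .
\]
If $Y_\beta=-\kappa-\theta_0-D$, then
\[
\xi_\beta\le-\kappa-\theta_0-D+\eps+\eps(-\kappa y+\theta_0+D)=-(1-\eps)D .
\]
The same holds for $\gamma$, and $D(t_0)\le1+\kappa$. At $t_1$ we thus have
\be
-\kappa-\theta\le Y_\beta,Y_\gamma\le-\kappa y+\theta,\qquad
\theta=\theta_0+(1+\kappa)e^{-(1-\eps)A_1},
\label{eq:box}
\ee
and consequently
\be
0<\xi_\alpha\le(1-2\eps\kappa)y+2\eps\theta,\qquad
-\eps(1-y)-(1+\eps)\theta\le\xi_\gamma\le(1+\eps)\theta .
\label{eq:xis}
\ee

For $t\ge t_1$ we keep only $N_1$, at a cost $3(1+2\eps)\delta'$ by
eq.~(\ref{eq:duhamel}). Then $Y_\beta$ is constant, and
\be
S=(1-2\kappa)Y_\beta+\frac{\xi_\alpha+\xi_\gamma}{1+\eps}.
\label{eq:Sxi}
\ee
Use $\int\Gamma_\alpha dt$ as time, running from $0$ to $A_2$, and put
$h=k_{\gamma1}/k_{\alpha1}$. (If $k_{\alpha1}=0$ then $A_2=0$ and
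eq.~(\ref{eq:finite}) is trivial.) The equations become
\[
\dot\xi_\alpha=-\xi_\alpha-\eps h\,\xi_\gamma,\qquad
\dot\xi_\gamma=-\eps\,\xi_\alpha-h\,\xi_\gamma .
\]
The norm $|\xi_\alpha|+|\xi_\gamma|$ decays at least at the rate
$(1-\eps)\min(1,h)$. The quadrant $\xi_\alpha\ge0\ge\xi_\gamma$ is preserved,
and for $h\le1$ we have in it
\[
\dot\xi_\alpha+\dot\xi_\gamma=-(1+\eps)(\xi_\alpha+h\xi_\gamma)
\le-(1+\eps)(\xi_\alpha+\xi_\gamma).
\]
For data in this quadrant and any $h$, the final $\xi_\alpha+\xi_\gamma$ is
therefore at most $e^{-(1-\eps)A_2}$ times the initial norm. If
$\xi_\gamma(t_1)>0$, we split off the datum $(0,\xi_\gamma)$ by linearity. It
contributes at most its norm, which is at most $(1+\eps)\theta$. Combining
eqs.~(\ref{eq:box})--(\ref{eq:Sxi}),
\[
-S(t_f)\ge d_\infty y-(2-2\kappa)\theta
-\left[\frac{1-2\eps\kappa}{1+\eps}+(1+2\kappa)\theta\right]e^{-(1-\eps)A_2}
-3(1+2\eps)\delta' .
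\]
Inserting eq.~(\ref{eq:y}), the definition of $\theta$ and
$\theta_0<0.0061(1-y)$ gives eq.~(\ref{eq:finite}).

It remains to show that the see-saw relation admits such couplings. Write the
columns of $x$ as
\be
x_1=a,\qquad x_2=\frac{p+q}{\sqrt2},\qquad x_3=\frac{i(p-q)}{\sqrt2},
\ee
so that $xx^T=aa^T+pq^T+qp^T$. The partial cancellation between $N_2$ and
$N_3$ is of a familiar kind \cite{ks}, but here they need not be degenerate.
With components in the order $(\alpha,\beta,\gamma)$ and any $P>0$, take
\be
\begin{aligned}
a&=\left(m_{\alpha\alpha},\ 0,\ m_{\alpha\gamma}-r\,m_{\alpha\beta}\right)
/\sqrt{m_{\alpha\alpha}},\\
p&=\sqrt P\,(0,\ 1,\ r),\\
q&=\left(m_{\alpha\beta},\ \tfrac12m_{\beta\beta},\
m_{\beta\gamma}-\tfrac12r\,m_{\beta\beta}\right)/\sqrt P .
\end{aligned}
\label{eq:texture}
\ee
Five entries of $xx^T=m$ hold identically. The $\gamma\gamma$ entry holds if
\be
(m_{\alpha\alpha}m_{\beta\beta}-m_{\alpha\beta}^2)\,r^2
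-2(m_{\alpha\alpha}m_{\beta\gamma}-m_{\alpha\beta}m_{\alpha\gamma})\,r
+(m_{\alpha\alpha}m_{\gamma\gamma}-m_{\alpha\gamma}^2)=0 .
\ee
The outer coefficients are principal minors, so there is a root $r\ne0$.

In this texture $k_{\beta1}=0$ and
$(1-\eps)k_{\alpha1}=3|m_{\alpha\alpha}|/\pi m_*$. As $P\to\infty$, the
couplings of $N_2$ and $N_3$ to the flavour $\alpha$ vanish, while those to
$\beta$ and $\gamma$ grow without bound. Choose $P$ large, then $t_1$ late
enough to make $\delta'$ small, and then $M_1$ small enough that $N_1$ has
barely acted before $t_1$. This sends $\delta,\delta'\to0$, $A_1\to\infty$ and
$A_2\to k_{\alpha1}$. Eq.~(\ref{eq:finite}) then gives the lower limit in
eq.~(\ref{eq:sharp}).

For $k_{\alpha1}\ge3.55$ that limit exceeds $0.026$. For smaller
$k_{\alpha1}$ we leave the asymmetry in the flavour $\alpha$ instead. The
replacement
\[
a\to a+\lambda p,\qquad q\to q-\lambda a-\tfrac12\lambda^2p,\qquad
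\lambda=\Lambda/\sqrt P,
\]
preserves both $xx^T$ and $k_{\alpha1}$. At fixed $\Lambda$ we still have
$q=O(P^{-1/2})$, so the first epoch ends as before with
$Y\to(1,-\kappa,-\kappa)$. For large $\Lambda$, $N_1$ couples strongly to both
$\beta$ and $\gamma$. Eq.~(\ref{eq:stage}) gives
\be
d_{\max}\ge(1-2\kappa)\,e^{-(1-2\eps\kappa)k_{\alpha1}},
\ee
which exceeds $0.0255$ for $k_{\alpha1}\le3.55$. The two cases together prove
eq.~(\ref{eq:floor}).

Every value between $0$ and $d_{\max}$ also occurs. Indeed $xR$ is a texture
for every $R$ in the connected group $SO(3,\mathbb C)$ \cite{ci}, and $d$ is
continuous in $R$. The rows of $x$ are non-zero, and the cone $n^Tn=0$ is not
covered by three planes. So there is a null vector $n$ such that no component
of $xn$ vanishes. Take a null $n'$ with $2n^Tn'=1$, and let the unit vector
$\Lambda n+n'/\Lambda$ be a column of $R$. Then $d\to0$ as $\Lambda\to\infty$
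by eq.~(\ref{eq:general}). In particular, eq.~(\ref{eq:old}) does not ensure
survival.

\section{Optimality of the limit}

We now show that no other texture or ordering of the epochs does better when
$m$ is large. The see-saw relation forces two different pairs of flavours to
be washed out jointly, and this in turn limits $S$.

Let $\rho_\alpha$ be the smallest singular value of the $\beta\gamma$ block of
$m$. Let $\omega_\alpha$ be that of the matrix $m^\circ$ obtained from $m$ by
setting the $\alpha\alpha$ entry to zero. Define
\be
\hat m=\frac12\min_\alpha\,\min\left\{|m_{\alpha\alpha}|,\ \rho_\alpha,\
\frac{\omega_\alpha^2}{|m_{\alpha\alpha}|+2\omega_\alpha}\right\}.
\label{eq:mhat}
\ee
Under our assumption on the minors, $\hat m>0$ unless one of the three
matrices $m^\circ$ is singular. For a given texture, the joint coupling of the
pair $(\beta,\gamma)$ is measured by
\be
W_\alpha=\sum_i\min\left(|x_{\beta i}|^2,|x_{\gamma i}|^2\right).
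\ee
We claim that at least two of the three $W_\alpha$ are at least $\hat m$.

It is enough to prove $\eta\equiv W_\beta+W_\gamma\ge2\hat m$ for each choice
of $\alpha$. Call a column of $x$ \emph{aligned} if no entry is larger in
modulus than its $\alpha$ entry. An aligned column contributes
$|x_{\beta i}|^2+|x_{\gamma i}|^2$ to $\eta$, and any other column contributes
at least $|x_{\alpha i}|^2$. There are three cases.

(i) If no column is aligned, then $|m_{\alpha\alpha}|\le\eta$.

(ii) If two or more are aligned, the $\beta\gamma$ block of $m$ is within
$\eta$, in operator norm, of a matrix of rank at most one. Hence
$\rho_\alpha\le\eta$.

(iii) If exactly one column $c$ is aligned, then
$|m_{\alpha\alpha}-c_\alpha^2|\le\eta$ and
$|c_\beta|^2+|c_\gamma|^2\le\eta$. The matrix $m-cc^T$ is singular. Its
difference from $m^\circ$ has diagonal blocks of norm at most $\eta$, and
off-diagonal blocks of norm at most $[\eta(|m_{\alpha\alpha}|+\eta)]^{1/2}$.
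Hence $\omega_\alpha\le\eta+[\eta(|m_{\alpha\alpha}|+\eta)]^{1/2}$, which
implies $\eta\ge\omega_\alpha^2/(|m_{\alpha\alpha}|+2\omega_\alpha)$.

This proves the claim. By eq.~(\ref{eq:rates}), for any heavy masses, two
different pairs of flavours therefore satisfy
\be
(1-\eps)\int\min(\Gamma_\beta,\Gamma_\gamma)\,dt\ge\frac{3\hat m}{\pi m_*}.
\label{eq:pairs}
\ee

Turning to the evolution, suppose that $|Y_\alpha|\le b$ for all $t\ge t_a$.
Let $D$ be the largest of zero and the five quantities
\be
\begin{gathered}
|Y_\beta|-\kappa b,\qquad |Y_\gamma|-\kappa b,\qquad
\tfrac12\left[\,|S|-(1-2\kappa)b\,\right],\\
|Y_\alpha+Y_\beta|-(1-\kappa)b,\qquad |Y_\alpha+Y_\gamma|-(1-\kappa)b .
\end{gathered}
\ee
Then, whatever the rate $\Gamma_\alpha$,
\be
D(t)\le D(t_a)\exp\left[-(1-\eps)\int_{t_a}^t
\min(\Gamma_\beta,\Gamma_\gamma)\,dt\right].
\label{eq:lyap}
\ee
By the symmetries $Y\to-Y$ and $\beta\leftrightarrow\gamma$, the comparison
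principle need only be checked in three cases.

(i) If $Y_\beta=\kappa b+D$, then
$\xi_\beta\ge\kappa b+D-\eps[(1-\kappa)b+D]=(1-\eps)D$.

(ii) If $Y_\alpha+Y_\gamma=(1-\kappa)b+D$, then $Y_\gamma\ge D-\kappa b$.
Using also $|Y_\beta|,|Y_\gamma|\le\kappa b+D$,
\begin{align*}
\xi_\gamma&=(1-\eps)Y_\gamma+\eps(Y_\alpha+Y_\gamma)+\eps Y_\beta
\ge(1-\eps)D,\\
\xi_\alpha&=(Y_\alpha+Y_\gamma)-(1-\eps)Y_\gamma+\eps Y_\beta
\ge(1-2\kappa)b\ge0 .
\end{align*}

(iii) If $S=(1-2\kappa)b+2D$, then
$Y_\beta=S-(Y_\alpha+Y_\gamma)\ge D-\kappa b$. This gives
$\xi_\beta=(1-\eps)Y_\beta+\eps S\ge(1+\eps)D$, and likewise for $\xi_\gamma$.
Further, $Y_\alpha=S-Y_\beta-Y_\gamma\ge(1-4\kappa)b\ge0$, so
$\xi_\alpha\ge0$.

In each case the quantity attaining the maximum decreases at least at the rate
$(1-\eps)\min(\Gamma_\beta,\Gamma_\gamma)D$, which proves
eq.~(\ref{eq:lyap}).

We apply this twice. Let $t_1$ be the first time at which one of the two pairs
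in eq.~(\ref{eq:pairs}) has accumulated half of the right hand side. Label
that pair $(\beta,\gamma)$ and the other $(\alpha,\gamma)$, and put
$E=\exp(-3\hat m/2\pi m_*)$. With $t_a=t_0$ and $b=1$ we have
$D(t_0)\le1+\kappa$, so
\[
|Y_\beta|\le\kappa+(1+\kappa)E\qquad\mbox{for all }t\ge t_1 .
\]
Now exchange the roles of $\alpha$ and $\beta$, take this value for $b$, and
start at $t_a=t_1$, where $D\le2$. The pair $(\alpha,\gamma)$ still has at
least half of its exponent to come. Hence
\be
|S(t_f)|\le(1-2\kappa)\left[\kappa+(1+\kappa)E\right]+4E\le d_\infty+5E,
\ee
which completes the proof of eq.~(\ref{eq:sharp}).

This upper limit is unaffected by adding further non-negative rates to
eq.~(\ref{eq:boltz}). It is informative only for $\hat m\gg m_*$. For other
mass matrices $d$ can be larger, for instance if $m_{ee}$ nearly vanishes. The
lower limit (\ref{eq:floor}) has no such restriction.

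\section{Supersymmetric and Left-Right symmetric models}

The number $\eps$ depends on the statistical weight of the Higgs sector
relative to that of one lepton doublet, which is $2$ in the SM. Consider the
minimal supersymmetric model with the superpartners in the plasma, and with
gaugino and higgsino mass effects in equilibrium. Each chiral multiplet then
has three times the weight of its fermion, and there are two Higgs doublets.
The ratio is again $2$, so $\eps=20/257$ as before. Apart from threshold
effects, only the normalisation of $k_{\alpha i}$ changes. The numbers $1/40$
and $d_\infty$ carry over.

Left-Right symmetric models have additional washout through $W_R$ exchange
\cite{fhv}. The process $Ne_R^c\leftrightarrow u_Rd_R^c$ is driven by
$\mu_{e_R}+\mu_{u_R}-\mu_{d_R}=\mu_\ell+\mu_H$, so it only adds to the rates
$\Gamma_\alpha$. The upper limit is then unchanged, and
eq.~(\ref{eq:finite}) holds with the new rates included in $\delta$ and
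$\delta'$. Their size can be estimated from $\Gamma\sim10\,G_R^2T^5$, where
$G_R=G_F(M_W/M_{W_R})^2$. The integrated rate is of order
\be
\delta_R\sim10^4\left(\frac{\TBL}{10^4\,{\rm GeV}}\right)^3
\left(\frac{10^6\,{\rm GeV}}{M_{W_R}}\right)^4 .
\label{eq:WR}
\ee
For $T\gg M_i$ this rate is the same in all flavours, since the right handed
mixing matrix is unitary. No transfer between flavours can evade it, by the
first inequality in eq.~(\ref{eq:general}).

The estimate therefore disfavours the values $M_{B-L}\sim10^4$ GeV and
$M_R\sim10^6$ GeV used in \cite{yajnik}, if all three $N_i$ are lighter than
$\TBL\sim M_{B-L}$. The models considered there obey
$M_{B-L}^2\simeq M_RM_W$. For $M_{B-L}\sim10^5$ GeV this gives $M_R\sim10^8$
GeV, at which point $\delta_R$ has dropped to about $0.1$. If only
$U(1)_{B-L}$ is gauged, the issue does not arise.

\section{Consequences for Domain Walls}

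We take the raw asymmetry from earlier work and do not recompute it. The
mechanism of \cite{cynr} was estimated in \cite{sy} to yield between
$10^{-10}$ and $10^{-4}$. The observed value is
$n_B/s\simeq8.7\times10^{-11}$, and sphalerons give $B=(28/79)(B-L)$
\cite{ht}. By eq.~(\ref{eq:floor}) and the continuity argument above, the
observed magnitude is reproduced by some texture, for almost every $m$,
whenever
\be
\|Y^0\|\ge10^{-8}.
\label{eq:raw}
\ee

The supremum $d_{\max}$ involves large ratios $M_2/M_1$, whereas
eq.~(\ref{eq:boltz}) applies between $130$ GeV and about $10^5$ GeV. We
therefore evaluate eq.~(\ref{eq:finite}) inside this window. Take
$\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.022$,
$\sin^2\theta_{23}=1/2$, a Dirac phase $\pi$ and no Majorana phases. The
normal spectrum $(30.0,31.2,58.4)$ meV and the inverted spectrum
$(49.25,50.0,0)$ meV give respectively
\[
m\simeq\begin{pmatrix}31.0&-2.5&-3.3\\-2.5&44.4&13.5\\-3.3&13.5&44.2
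\end{pmatrix}{\rm meV},\qquad
m\simeq\begin{pmatrix}48.4&5.4&4.9\\5.4&25.5&-24.3\\4.9&-24.3&25.4
\end{pmatrix}{\rm meV}.
\]
Let the electron component of $Y^0$ be at least as large in modulus as the
others, as for a flavour blind source. We use eq.~(\ref{eq:texture}) with
$(\alpha,\beta,\gamma)=(e,\mu,\tau)$. In units of ${\rm meV}^{1/2}$, the
normal case with $P=100$ meV has
\begin{gather*}
a\simeq(5.57,\ 0,\ -0.46+0.43i),\qquad p\simeq(0,\ 10,\ 2.99+9.51i),\\
q\simeq(-0.25,\ 2.22,\ 0.68-2.11i),
\end{gather*}
and the inverted case with $P=400$ meV has
\[
a\simeq(6.96,\ 0,\ 1.48),\qquad p=(0,\ 20,\ -20),\qquad
q\simeq(0.27,\ 0.64,\ -0.58).
\]
In the two cases $k_{e1}\simeq30.0$ and $46.8$, while $k_{e2}+k_{e3}$ is below
$0.062$ and $0.071$. The muon and tau couplings of $N_2$ and $N_3$ each exceed
$28$, and their sum in either flavour is below $102$ and $390$ respectively.

Choose $M_2=50$ TeV, $M_3=60$ TeV and $\TBL=70$ TeV, and place $t_1$ at
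$T=2.5$ TeV. All Dirac Yukawa couplings are then below $3\times10^{-5}$. The
function $f$ satisfies
\[
\int_0^zf\le\frac{2z^3}{9\pi},\qquad \int_1^{3.8}f>0.35,\qquad
\int_{20}^\infty f<1.2\times10^{-6}.
\]
These give $A_1>19$ and $A_2>10$ for $M_1\ge0.5$ TeV in the cases listed, and
the entries of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\hline
 & Normal & Normal & Inverted\\
 & $M_1=0.5$ TeV & $M_1=1.2$ TeV & $M_1=1.2$ TeV\\ \hline\hline
$\delta$ & $<0.08$ & $<0.30$ & $<0.44$\\
$\delta'$ & $<1.3\times10^{-4}$ & $<1.3\times10^{-4}$ & $<4.7\times10^{-4}$\\
$d$ estimated with $\eps=0$ & $\sim e^{-20}$ & $\sim e^{-30}$ & $\sim e^{-46}$\\
$d$ from eq.~(\ref{eq:finite}) & $>0.054$ & $>0.039$ & $>0.029$\\ \hline
\end{tabular}
\end{center}
In the first two columns $m_{(1)}$ is $46$ times the limit (\ref{eq:old}). The
last column has an inverted spectrum and $M_1>1$ TeV, so the limit of
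\cite{bcm} holds for typical textures but not for all. In every column $M_1$
is far below $10^4$ GeV. The cancellations in the see-saw relation are at most
about one part in ten.

Three qualifications are in order. First, the table uses inverse decays only.
Scatterings raise $f$ at small $z$ and hence raise $\delta$. Adding $0.1$ to
$f$ for $z_1<0.2$ gives $\delta<0.7$ in the first column, and still
$d>0.018$. The other two columns would then need a larger $M_2/M_1$. Second,
we have treated $Y^0$ and $x$ as independent. Exact parity correlates them, so
in such a model the flavour content of the wall source must be checked. Third,
we have shown that suitable textures exist, and not that they are typical. The
condition that any successful texture must meet is eq.~(\ref{eq:general}).

\section{Conclusion}

An asymmetry created when $B-L$ breaks at a low scale can withstand strong
washout in all three flavours, provided each heavy neutrino spares one of
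them. The spared flavour need not be the same for all three, and the see-saw
relation permits such an arrangement for almost every light mass matrix. More
than $1/40$ of the largest raw flavour asymmetry can then be kept, and for
large generic masses the optimum is $4740/76729$. Leptogenesis from domain
walls thus remains compatible with a TeV scale $N_1$ even if neutrinoless
double beta decay is observed, or if the lightest neutrino turns out to be far
heavier than a meV.

\begin{thebibliography}{99}
\bibitem{fy} M. Fukugita and T. Yanagida, Phys. Lett. B {\bf 174}, 45 (1986).
\bibitem{di} S. Davidson and A. Ibarra, Phys. Lett. B {\bf 535}, 25 (2002).
\bibitem{cynr} J. M. Cline, U. A. Yajnik, S. N. Nayak and M. Rabikumar,
Phys. Rev. D {\bf 66}, 065001 (2002), hep-ph/0204319.
\bibitem{yajnik} U. A. Yajnik, \emph{Gauged $B-L$ unification and cosmology},
arXiv preprint (August 2007).
\bibitem{fglp} W. Fischler, G. F. Giudice, R. G. Leigh and S. Paban,
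Phys. Lett. B {\bf 258}, 45 (1991).
\bibitem{sy} N. Sahu and U. A. Yajnik, hep-ph/0410075.
\bibitem{bs} D. B\"odeker and D. Schr\"oder, JCAP {\bf 05}, 010 (2019).
\bibitem{bcst} R. Barbieri, P. Creminelli, A. Strumia and N. Tetradis,
Nucl. Phys. B {\bf 575}, 61 (2000).
\bibitem{nnrr} E. Nardi, Y. Nir, E. Roulet and J. Racker,
JHEP {\bf 01}, 164 (2006).
\bibitem{washin} V. Domcke, K. Kamada, K. Mukaida, K. Schmitz and M. Yamada,
arXiv:2011.09347.
\bibitem{vives} O. Vives, Phys. Rev. D {\bf 73}, 073006 (2006).
\bibitem{egnn} G. Engelhard, Y. Grossman, E. Nardi and Y. Nir,
Phys. Rev. Lett. {\bf 99}, 081802 (2007).
\bibitem{bdm} E. Bertuzzo, P. Di Bari and L. Marzola, arXiv:1007.1641.
\bibitem{bcm} S. Blanchet, Z. Chacko and R. N. Mohapatra, arXiv:0812.3837.
\bibitem{shindou} T. Shindou and T. Yamashita, hep-ph/0703183.
\bibitem{adjk} S. Antusch, P. Di Bari, D. A. Jones and S. F. King,
Nucl. Phys. B {\bf 856}, 180 (2012), arXiv:1003.5132.
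\bibitem{dh} P. Di Bari and X. Hu, arXiv:2507.06144.
\bibitem{cko} J. M. Cline, K. Kainulainen and K. A. Olive,
Phys. Rev. D {\bf 49}, 6394 (1994).
\bibitem{bhj} S. Blanchet, T. Hambye and F.-X. Josse-Michaux,
JHEP {\bf 04}, 023 (2010).
\bibitem{fmp} K. Fridell, M. Malinsk\'y and J. Perez-Soler, arXiv:2611.21741.
\bibitem{ks} J. Kersten and A. Yu. Smirnov,
Phys. Rev. D {\bf 76}, 073005 (2007).
\bibitem{ci} J. A. Casas and A. Ibarra, Nucl. Phys. B {\bf 618}, 171 (2001).
\bibitem{fhv} J.-M. Fr\`ere, T. Hambye and G. Vertongen,
JHEP {\bf 01}, 051 (2009).
\bibitem{ht} J. A. Harvey and M. S. Turner,
Phys. Rev. D {\bf 42}, 3344 (1990).
\end{thebibliography}

\end{document}
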